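\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cK}{\mathcal K}
\newcommand{\fH}{\mathfrak H}
\newcommand{\Kc}{K_{\rm cl}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Many-body blow-up profile of neutron stars]{Blow-up profile of neutron stars\\ in the many-body Schr\"odinger theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $N$ relativistic fermions with Newtonian attraction, with or without an external potential. We prove that if $N\to\infty$ and the coupling tends to the Chandrasekhar limit within the stable range, at any speed, then approximate ground states collapse with the Lane--Emden profile. We find the blow-up rate and the energy whenever the distance to the exact $N$-body critical coupling is much larger than $N^{-8/3}$. This covers every particle number strictly below the largest stable one. We also improve the error bound for the critical coupling from $N^{-1/9}$ to $N^{-1/3}$.
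\end{abstract}

\maketitle

\section{Introduction}

The Pauli principle can support a cold star against gravity only up to a maximal mass, found by Chandrasekhar \cite{Ch}. Nguyen \cite{Ng1} showed that, in Chandrasekhar's semi-classical theory, a star approaching this limit shrinks with a universal profile. Here we prove this for the many-body Hamiltonian itself.

Fix the mass $m>0$ and the spin number $q\ge1$, and put $h=N^{-1/3}$, $p=-ih\nabla$. On $\fH_N=\bigwedge^NL^2(\R^3;\mathbb C^q)$ we consider
\begin{equation}\label{H}
H_N=\frac1N\sum_{j=1}^N\Big(\sqrt{p_j^2+m^2}+V(x_j)\Big)-\tau W,\qquad W=\frac1{N^2}\sum_{i<j}\frac1{|x_i-x_j|}.
\end{equation}
After a dilation by $N^{1/3}$, the operator $NH_N$ is the usual Hamiltonian with gravitational coupling $\kappa=\tau N^{-2/3}$. A \emph{state} is a normalized vector of $\fH_N$ with finite kinetic energy, and $E_N(\tau)$ is the infimum of $\av{H_N}$ over all states. As in \cite{Ng1}, either $V=0$ or
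\begin{equation}\label{V}
V(x)=-\sum_{i=1}^J\frac{z_i}{|x-a_i|^{s_i}},\qquad z_i>0,\quad 0<s_i<\tfrac34,
\end{equation}
with distinct points $a_i$. In the second case we set $s=\max s_i$, $z=\max\{z_i:s_i=s\}$ and $\mathcal Z=\{a_i:s_i=s,\ z_i=z\}$. If $V=0$ we set $\mathcal Z=\R^3$.

Let $\kappa_N$ be the largest constant for which
$$\sum_{j=1}^N\sqrt{-\Delta_j}\ge\kappa_N\sum_{i<j}|x_i-x_j|^{-1}\quad\text{on }\fH_N,$$
and let $\tau_N^*=N^{2/3}\kappa_N$. By scaling, $E_N(\tau)$ is finite for $\tau<\tau_N^*$ and equals $-\infty$ for $\tau>\tau_N^*$. The semi-classical counterpart of $\tau_N^*$ is the Chandrasekhar limit $\tau_c$, the best constant in
\begin{equation}\label{HLS}
\tau_cD(\rho)\le\Kc\|\rho\|_1^{2/3}\int\rho^{4/3},\qquad D(\rho)=\frac12\iint\frac{\rho(x)\rho(y)}{|x-y|}\,dx\,dy,\quad \Kc=\frac34\Big(\frac{6\pi^2}q\Big)^{1/3},
\end{equation}
for $\rho\ge0$. Up to translations, dilations and constant factors, \eqref{HLS} has a unique optimizer \cite[Appendix A]{LO}. This is the Lane--Emden function $Q$, which is continuous and radially decreasing. With $w(x)=|x|^{-1}$, we normalize it by
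\begin{equation}\label{Q}
\int Q=D(Q)=1,\qquad\Kc\int Q^{4/3}=\tau_c,\qquad\tfrac43\Kc Q^{1/3}=\tau_c\big(w*Q-\tfrac23\big)_+.
\end{equation}
By Newton's theorem, $\{Q>0\}$ is the open ball of radius $3/2$.

Our first theorem concerns the critical coupling.

\begin{theorem}[Critical coupling]\label{T1}
As $N\to\infty$,
\begin{itemize}
\item[(i)] $\tau_N^*=\tau_c+O(N^{-1/3})$;
\item[(ii)] $\kappa_N/\kappa_{N+1}=1+\frac2{3N}+o(N^{-1})$.
\end{itemize}
\end{theorem}

Lieb and Yau \cite{LY1} proved $\tau_N^*\to\tau_c$, after earlier work of Lieb and Thirring \cite{LT}. The best error bound known to us is $O(N^{-1/9})$; see \cite{LY1} and the work of Frank, Hoffmann-Ostenhof, Laptev and Solovej \cite{FHLS}. Part (ii) describes the effect of a single particle, which is much smaller than the error in (i).

We turn to the collapse. For $X=(x_1,\dots,x_N)$ let $\mu_X=N^{-1}\sum_j\delta_{x_j}$. In a state $\Psi$, the configuration $X$ is random with law $|\Psi|^2$, and $\rho_\Psi=\E\mu_X$ is the one-particle density. Let $d$ be the bounded Lipschitz distance, which metrizes weak convergence of probability measures. Given a sequence $\tau_N$, put
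$$\delta=\tau_N^*-\tau_N,\qquad E_N=E_N(\tau_N),$$
and define
\begin{align*}
\eps&=\delta^{\frac12},&\lambda_*&=\frac34m\Big(\frac1\Kc\int Q^{2/3}\Big)^{\frac12},&e_*&=2\lambda_*&&\text{if }V=0,\\
\eps&=\delta^{\frac1{1-s}},&\lambda_*&=\Big(sz\int\frac{Q(x)}{|x|^s}dx\Big)^{\frac1{1-s}},&e_*&=\Big(1-\frac1s\Big)\lambda_*&&\text{if $V$ is given by \eqref{V}}.
\end{align*}

\begin{theorem}[Blow-up of many-body ground states]\label{T2}
Let $\tau_N\to\tau_c$ with $\delta>0$. If $V=0$, the value $\delta=0$ is also allowed.
\begin{itemize}
\item[(i)] For all states $\Psi_N$ with $\av{H_N}\le E_N+o(1+|E_N|)$ and every $L>0$,
$$\inf_{\lambda\ge L,\ y\in\R^3}d\big(\mu_{\lambda(X-y)},Q\big)\to0\quad\text{in probability}.$$
\item[(ii)] If $N^{8/3}\delta\to\infty$, then
\begin{equation}\label{energy}
E_N=(e_*+o(1))\,\delta/\eps.
\end{equation}
Moreover, for all states $\Psi_N$ with $\av{H_N}\le E_N+o(|E_N|)$,
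\begin{equation}\label{emp}
\inf_{y\in\mathcal Z}d\big(\mu_{\lambda_*(X-y)/\eps},Q\big)\to0\quad\text{in probability},
\end{equation}
and there are probability measures $\pi_N$ on $\mathcal Z$ such that
\begin{equation}\label{dens}
\eps^3\rho_{\Psi_N}(\eps x)-\int\lambda_*^3Q\big(\lambda_*(x-y/\eps)\big)\,d\pi_N(y)\to0\quad\text{strongly in }L^1\cap L^{4/3}(\R^3).
\end{equation}
\end{itemize}
\end{theorem}

The exponents and constants are those of \cite[Theorem 2]{Ng1}. The measure $\pi_N$ is needed because a quantum star can be in a superposition of positions. It disappears when $\mathcal Z$ is a single point. The two theorems combine as follows.

\begin{corollary}\label{C3}
\begin{itemize}
\item[(i)] If $\tau_N\to\tau_c$ and $N^{1/3}(\tau_c-\tau_N)\to\infty$, then Theorem \ref{T2}(ii) holds with $\tau_c-\tau_N$ in place of $\delta$.
\item[(ii)] Let $\kappa\to0$ and $N_c=\max\{N:\kappa\le\kappa_N\}$. Write $\kappa=(1-\vartheta)\kappa_{N_c}+\vartheta\kappa_{N_c+1}$ with $0\le\vartheta<1$. Then Theorem \ref{T2}(ii) holds for $\tau_N=\kappa N^{2/3}$ whenever $N\le N_c-1$ and $N/N_c\to1$, and
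$$\delta=\Big(\frac23\tau_c+o(1)\Big)\frac{N_c-N+\vartheta}{N_c}.$$
\end{itemize}
\end{corollary}

Thus the semi-classical relation between mass and radius remains valid up to one particle below the critical number, once that number is taken from the quantum problem.

Two questions are left open. Exchange and gradient corrections suggest that the true error in Theorem \ref{T1}(i) is $N^{-2/3}$, which we do not prove. Nor do we prove that the exponent $8/3$ is optimal. It is the cost of fixing the radius and the position of the star (Lemma \ref{Lloc}), and we expect the radius to fluctuate when $\delta=O(N^{-8/3})$. Theorem \ref{T2}(i) still gives the shape in that regime.

The closest earlier result is due to Nguyen \cite{Ng2}. It treats Hartree--Fock--Bogoliubov (HFB) minimizers with $V=0$ and $\tau_c-\tau_N=N^{-\beta}$, $0<\beta<1/9$, and gives strong convergence in $L^r$ for $r<4/3$. Remark \ref{RHFB} extends it to $\beta<1/3$ and $r=4/3$. Chen, Guo, Nam and Ou Yang \cite{CGNO} studied the Hartree--Fock collapse at fixed $N$, relative to the exact Hartree--Fock threshold. Their strict monotonicity and decay estimates are analogues of Theorem \ref{T1}(ii) and Lemma \ref{Ltail}. For bosons, the blow-up analysis of Guo and Seiringer \cite{GS} was carried to many-body models in \cite{LNR,Ng3}, for couplings that approach the mean-field threshold slowly.

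In our range $\delta$ can be far smaller than any available semi-classical error, so comparison with an effective functional does not suffice. We instead build trial states from near-optimizers of the inequality defining $\kappa_N$. Semi-classical analysis serves only to identify their shape.

Section \ref{S2} contains this construction and the proof of Theorem \ref{T1}. Theorem \ref{T2} and Corollary \ref{C3} are proved in Section \ref{S3}.

\section{The critical coupling}\label{S2}

Throughout, $N$ is large and $c,C>0$ do not depend on $N$. We write $\av A_\Psi=\av{\Psi,A\Psi}$, also when $\Psi$ is not normalized, and
$$T=\frac1N\sum_j|p_j|,\qquad\cK=T-\tau_N^*W\ge0.$$
One-particle density matrices $\Gamma$ have trace one, so that $\Gamma\le1/N$ for a state in $\fH_N$. A pair $g=(\lambda,y)$ with $\lambda>0$ acts by $gx=\lambda(x-y)$. Passing to the variables $gX$ divides $T$, $W$, $\cK$ and $D$ by $\lambda$. We use the Hardy--Kato inequality $w\le\frac\pi2\sqrt{-\Delta}$ and Daubechies' inequality \cite{Da}, $\int\rho_\gamma^{4/3}\le C\Tr\sqrt{-\Delta}\,\gamma$ for $0\le\gamma\le1$. We also fix a real radial Schwartz function $\varphi$ with $\|\varphi\|_2=1$ and $\hat\varphi$ supported in $\{|\zeta|\le1/2\}$.

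Our first lemma refines the coherent state bound of \cite{LY1}. The width of the coherent states now depends on their momentum, as for the wave packets of \cite{CF}.

\begin{lemma}[Smoothing]\label{Lsm}
Let $0\le\gamma\le1$ be trace class, $\mathsf t=\Tr\sqrt{-\Delta}\,\gamma<\infty$ and $0<\sigma\le1$. There is $\tilde\rho\ge0$ with $\int\tilde\rho=\Tr\gamma$ such that
$$\Kc\int\tilde\rho^{4/3}\le(1+C\sigma^2)\mathsf t,\quad D(\rho_\gamma-\tilde\rho)\le\frac{C\mathsf t}{\sigma^2},\quad D(\rho_\gamma)\le(1+\sigma^2)D(\tilde\rho)+\frac{C\mathsf t}{\sigma^2}.$$
\end{lemma}

\begin{proof}
Take a real $f\in C_c^\infty((1,2))$ with $\int f(\nu)^2\frac{d\nu}\nu=1$. Put $f_\nu=f(\sqrt{-\Delta}/\nu)$ and $\gamma_\nu=f_\nu\gamma f_\nu$. The operator $\gamma'=\int\gamma_\nu\frac{d\nu}\nu$ satisfies $0\le\gamma'\le1$ and has the same trace and kinetic energy as $\gamma$. Let $\rho_\nu$ and $\rho'$ be the densities of $\gamma_\nu$ and $\gamma'$. In momentum space, $\gamma-\gamma'$ has kernel $b(k',k)\hat\gamma(k',k)$, where
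$$0\le b(k',k)=\frac12\int\big(f(|k'|/\nu)-f(|k|/\nu)\big)^2\frac{d\nu}\nu\le C\min\Big\{1,\frac{|k'-k|^2}{|k|^2}\Big\}.$$
Hence $\int b(k+\xi,k)^2|k|^{-1}dk\le C|\xi|^2$. By Cauchy--Schwarz,
$$|\hat\rho_\gamma(\xi)-\hat\rho'(\xi)|^2\le C|\xi|^2\int|k|\,|\hat\gamma(k+\xi,k)|^2dk.$$
Dividing by $|\xi|^2$ and integrating, we get
\begin{equation}\label{LP}
D(\rho_\gamma-\rho')\le C\Tr\sqrt{-\Delta}\,\gamma^2\le C\mathsf t.
\end{equation}

Next let $\varphi_\nu(x)=(\sigma\nu)^{3/2}\varphi(\sigma\nu x)$ and $\psi_{\nu,y,k}(x)=e^{ik\cdot x}\varphi_\nu(x-y)$. With a sum over spins understood, define
$$\mathsf m(y,k)=\int\av{\psi_{\nu,y,k},\gamma_\nu\psi_{\nu,y,k}}\frac{d\nu}\nu,\qquad\tilde\rho=\int\mathsf m(\cdot,k)\frac{dk}{(2\pi)^3}=\int\rho_\nu*\varphi_\nu^2\,\frac{d\nu}\nu.$$
We have $\gamma_\nu\le f_\nu^2$, and $|\hat\varphi|^2$ is even. Taylor's formula therefore gives
$$\mathsf m(y,k)\le q\iint f(|k/\nu+\sigma\zeta|)^2|\hat\varphi(\zeta)|^2d\zeta\frac{d\nu}\nu\le q(1+C\sigma^2),$$
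since only $|k|/\nu\in[\frac12,\frac52]$ contributes. For $|k|\ge\nu$,
$$\int|k+\sigma\nu\zeta|\,|\hat\varphi(\zeta)|^2d\zeta\le(|k|^2+\sigma^2\nu^2)^{1/2}\le(1+\sigma^2)|k|.$$
Thus $(2\pi)^{-3}\iint|k|\,\mathsf m\le(1+\sigma^2)\mathsf t$, and the bathtub principle yields the first inequality.

By Newton's theorem, $w-w*\varphi_\nu^2$ is nonnegative, and its integral is $C(\sigma\nu)^{-2}$. Since $\rho_\nu\le C\nu^3$, the function $u_\nu=\rho_\nu*(w-w*\varphi_\nu^2)$ obeys
$$0\le u_\nu\le C\sigma^{-2}\nu,\qquad\int u_\nu=C(\sigma\nu)^{-2}\Tr\gamma_\nu.$$
Set $u=\int u_\nu\frac{d\nu}\nu=w*(\rho'-\tilde\rho)$ and $v=\int\nu^3u_\nu\frac{d\nu}\nu$, so that $\int v\le C\sigma^{-2}\mathsf t$. Splitting the integral at $\nu=A$ gives $u\le C\sigma^{-2}A+A^{-3}v$ for every $A>0$. Optimizing pointwise, we find $u^4\le C\sigma^{-6}v$ and hence $\|u\|_4\le C\sigma^{-2}\mathsf t^{1/4}$. Therefore both $D(\rho')-D(\tilde\rho)$ and $D(\rho'-\tilde\rho)$ are at most
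$$\|u\|_4\big(\|\rho'\|_{4/3}+\|\tilde\rho\|_{4/3}\big)\le C\sigma^{-2}\mathsf t.$$
The remaining inequalities follow from \eqref{LP} and $D(\rho_\gamma)\le(1+\sigma^2)D(\rho')+(1+\sigma^{-2})D(\rho_\gamma-\rho')$.
\end{proof}

Let $M=\lfloor N^{2/3}\rfloor$ and $n=N-M$. Let $\mathcal S_N$ be the set of operators $0\le\Gamma\le1/n$ with $\Tr\Gamma=1$ and $t=t(\Gamma):=\Tr|p|\Gamma<\infty$. Apply Lemma \ref{Lsm} to $n\Gamma$ with $\sigma^2=h$ and normalize. This gives a probability density $\tilde\rho$ with
\begin{equation}\label{sm}
\Kc\int\tilde\rho^{4/3}\le(1+Ch)t,\quad D(\rho_\Gamma-\tilde\rho)\le Cht,\quad D(\rho_\Gamma)\le(1+h)D(\tilde\rho)+Cht.
\end{equation}
In particular, by \eqref{HLS},
\begin{equation}\label{one}
\tau_cD(\rho_\Gamma)\le(1+Ch)\,t(\Gamma)\qquad\text{for all }\Gamma\in\mathcal S_N.
\end{equation}

Given a state $\Psi$, let $Y$ denote the positions and spins of the last $M$ particles. The normalized function $\Psi(\cdot,Y)\in\fH_n$ has a density matrix $\Gamma_Y\in\mathcal S_N$, with density $\rho_Y$. Put $t_Y=t(\Gamma_Y)$ and $\lambda_Y=D(\rho_Y)$. Then $\E\Gamma_Y=\Gamma_\Psi$ and $\E t_Y=\av T$. The next lemma is a form of L\'evy-Leblond's method \cite{LL}, as used in \cite{LT,LY1,FHLS}.

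\begin{lemma}[Conditioning]\label{Lcond}
Every state satisfies $\av W\le\E\lambda_Y+Ch\av T$.
\end{lemma}

\begin{proof}
Let $V_C$ be the total Coulomb energy of $n$ electrons and any number of fixed nuclei of charge $\zeta>0$. Lieb and Yau \cite{LY2} proved that $\sum_j\sqrt{-\Delta_j}+\alpha V_C\ge0$ on $\fH_n$ if $\zeta\alpha\le2/\pi$ and $\alpha<1/(47q)$. By Lieb's variational principle \cite{Li}, there is a mixed state on $\fH_n$ with density matrix $\Gamma_Y$ and electron repulsion at most $n^2\lambda_Y$. Place the nuclei at $x_{n+1},\dots,x_N$, and take $\zeta=n/M$ and $\alpha=2/(\pi\zeta)=O(h)$. Dividing by $\alpha n^2$, we obtain
$$\frac{\pi t_Y}{2hM}+\lambda_Y\ge\frac1M\sum_{l>n}(w*\rho_Y)(x_l)-\frac1{M^2}\sum_{n<l<l'}w(x_l-x_{l'}).$$
The expectation of the right side is $(1-\frac{M-1}{2M})\av{w(x_1-x_2)}\ge\av W$, and $1/(hM)\le Ch$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}(i)]
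Lemma \ref{Lcond} and \eqref{one} give $\tau_N^*\ge\tau_c-Ch$. For the upper bound let
$$\eta=(6\pi^2Q/q)^{1/3},\qquad\Omega=\{(y,k):|k|<\eta(y)\},\qquad\psi_{y,k}(x)=h^{-3/4}\varphi\Big(\frac{x-y}{\sqrt h}\Big)e^{ik\cdot x/h},$$
and
$$\Gamma_Q=(2\pi)^{-3}\iint_\Omega|\psi_{y,k}\rangle\langle\psi_{y,k}|\otimes\one_{\mathbb C^q}\,dy\,dk.$$
Then $0\le\Gamma_Q\le1/N$ and $\Tr\Gamma_Q=1$. As in Lemma \ref{Lsm}, and since $Q$ is bounded,
\begin{equation}\label{GQ}
t(\Gamma_Q)\le\frac q{(2\pi)^3}\iint_\Omega\sqrt{|k|^2+Ch}\le\tau_c+Ch,\qquad D(\rho_{\Gamma_Q})\ge1-Ch.
\end{equation}
The operator $N\Gamma_Q$ is an average of rank-$N$ projections. To see this, lay its eigenvalues end to end in $[0,N)$ and keep those that meet a uniformly random translate of $\mathbb Z$. For a Slater determinant with density matrix $\Gamma$, the Hardy--Kato inequality bounds the exchange term, so $t(\Gamma)\ge\tau_N^*\big(D(\rho_\Gamma)-\frac\pi4h^2t(\Gamma)\big)$. Since $D$ is convex, this inequality passes to $\Gamma_Q$. Hence $\tau_N^*\le\tau_c+Ch$.
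\end{proof}

We now describe the cases of near equality. The symbol $\rightharpoonup$ denotes weak convergence of probability measures. The \emph{center} of a density is the vector of the (smallest) medians of its three coordinates.

\begin{lemma}[Rigidity]\label{Lrig}
Let $\Gamma_N\in\mathcal S_N$ have densities $\rho_N$, and assume $t(\Gamma_N)\to\tau_c$.
\begin{itemize}
\item[(i)] If $D(\rho_N)=1$ and $\rho_N$ has center $0$, then $\rho_N\rightharpoonup Q$.
\item[(ii)] If $\rho_N\rightharpoonup Q$, then $\rho_N\to Q$ in $L^1\cap L^{4/3}$, and $\Tr u(p)\Gamma_N\to q(2\pi)^{-3}\iint_\Omega u(k)$ for every bounded measurable $u$.
\item[(iii)] If $\rho_N\rightharpoonup Q$ and $\Gamma_N$ is the density matrix of a state in $\fH_n$, then the empirical measure $\mu$ of that state tends to $Q$ in probability.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By \eqref{sm}, $D(\rho_N-\tilde\rho_N)\to0$, $D(\tilde\rho_N)\to1$ and $\Kc\int\tilde\rho_N^{4/3}\to\tau_c$. We use concentration-compactness \cite{Lions}. By Young's inequality, the region $|x-y|<r$ contributes at most $Cr^{1/2}$ to $D(\tilde\rho_N)$. The region $|x-y|>R$ contributes at most $1/R$. So vanishing is impossible, and a subsequence of translates has a vague limit of mass $\alpha>0$.

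Choose $R_N\to\infty$ so that the mass in $|x|<R_N$ tends to $\alpha$ and the mass in $R_N<|x|<2R_N$ tends to $0$. Applying \eqref{HLS} to the inner and outer parts gives $1\le\max\{\alpha,1-\alpha\}^{2/3}$, so $\alpha=1$. Then $D$ passes to the limit, which is an optimizer and hence a translate of $Q$. The condition on the center fixes the translation.

(ii) Let $F_N(y,k)=n(2\pi)^{-3}\av{\psi_{y,k},\Gamma_N\psi_{y,k}}$, summed over spins, and $F_Q=q(2\pi)^{-3}\one_\Omega$. Then $0\le F_N\le q(2\pi)^{-3}$. The $y$-marginal of $F_N$ tends weakly to $Q$, and $\iint|k|F_N\le\tau_c+o(1)$. Hence
$$\iint\big||k|-\eta(y)\big|\,|F_N-F_Q|=\iint(|k|-\eta(y))(F_N-F_Q)\le o(1).$$
It follows that $\iint_\Omega F_N\to1$. In terms of $B=n\Gamma_N$ and $B'=N\Gamma_Q$, this says $\Tr BB'=N-o(N)$. Both operators lie between $0$ and $1$, so
$$\|B(1-B')\|_1\le(\Tr B)^{1/2}(\Tr B(1-B'))^{1/2}=o(N),$$
and likewise $\|(1-B)B'\|_1=o(N)$. Subtracting, we get $\|\Gamma_N-\Gamma_Q\|_1\to0$. This proves convergence in $L^1$ of the position and momentum densities.

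Let $P=\one(|p|\le1+\max\eta)$. Then $\Tr|p|P\Gamma_N\to\tau_c$, so $\Tr|p|P^\perp\Gamma_N\to0$. Since $\Gamma_N\le2P\Gamma_NP+2P^\perp\Gamma_NP^\perp$, we have $\rho_N\le C+2\rho_{P^\perp\Gamma_NP^\perp}$. The last term tends to $0$ in $L^{4/3}$ by Daubechies' inequality. Together with convergence in $L^1$, this gives convergence in $L^{4/3}$.

(iii) Theorem \ref{T1}(i) implies $\frac12\av{w(x_1-x_2)}\le1+o(1)$. Let $D_r$ be defined like $D$, with the kernel $(1-e^{-|x|/r})/|x|\le w$. Its Fourier transform is proportional to $|k|^{-2}(1+r^2|k|^2)^{-1}$. For $r\le1$ we therefore have
$$\E D_1(\mu-\rho_N)\le\E D_r(\mu-\rho_N)=\E D_r(\mu)-D_r(\rho_N)\le1-D_r(Q)+o(1).$$
Letting $N\to\infty$ and then $r\to0$ gives $\E D_1(\mu-\rho_N)\to0$. Hence $\int f\,d\mu\to\int fQ$ in probability for each $f\in C_c^\infty$.
\end{proof}

\begin{lemma}[Near-optimizers]\label{Lnear}
Let $\Psi_N$ be states with $\av\cK=o(\av T)$. Let $g_Y=(\lambda_Y,y_Y)$, where $y_Y$ is the center of $\rho_Y$. There are sets $G_N$ of values of $Y$ with
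$$\E\big[t_Y\one_{G_N^c}\big]=o(\av T)$$
such that the following holds uniformly in $Y\in G_N$. We have $t_Y/\lambda_Y\to\tau_c$; in the variables $g_Yx$, the operators $\Gamma_Y$ satisfy the conclusions of Lemma \ref{Lrig}(ii); and $\E[d(\mu_{g_YX},Q)\mid Y]\to0$.
\end{lemma}

\begin{proof}
Let $\theta_N^2=h+\av\cK/\av T$. The variable $(1+Ch)t_Y-\tau_c\lambda_Y$ is nonnegative by \eqref{one}. Its expectation is at most $C\theta_N^2\av T$, by Lemma \ref{Lcond} and Theorem \ref{T1}(i). Outside $G_N=\{t_Y\le(\tau_c+\theta_N)\lambda_Y\}$ it is at least $c\theta_Nt_Y$, which gives the first claim. Lemma \ref{Lrig} applies along every sequence $Y_N\in G_N$, which gives the others. The last $M=o(N)$ particles change the empirical measure by $o(1)$ in total variation.
\end{proof}

Near-optimizers may be spread over many scales and positions, so we localize them. Let $X'$ be obtained from $X$ by replacing $x_1$ with $x_1'$. Recall that $\av{u,|p|u}=\frac h{2\pi^2}\iint|u(x)-u(x')|^2|x-x'|^{-4}$. For a real symmetric function $\chi(X)$ this gives the localization formula (cf.\ \cite{LY2})
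\begin{equation}\label{IMS}
\begin{gathered}
\av\cK_{\chi\Psi}=\re\av{\chi^2\Psi,\cK\Psi}+\mathcal L(\chi,\Psi),\\
\mathcal L(\chi,\Psi)=\frac h{2\pi^2}\re\int\frac{(\chi(X)-\chi(X'))^2}{|x_1-x_1'|^4}\overline{\Psi(X)}\Psi(X')\,dX\,dx_1'.
\end{gathered}
\end{equation}
The same formula holds with $T$ in place of $\cK$. We abbreviate $\mu(f)=\int f\,d\mu$.

\begin{lemma}[Collective localization]\label{Lloc}
Let $\chi(X)=\phi(\mu_X(f))$ with fixed $f\in C_c^\infty(\R^3;\R^l)$ and real $\phi\in C_c^\infty(\R^l)$. Then $|\mathcal L(\chi,\Psi)|\le CN^{-8/3}\|\Psi\|^2$ for all $\Psi\in\fH_N$.
\end{lemma}

\begin{proof}
Insert the Fourier representation of $\phi$ in both factors $\chi(X)-\chi(X')$. Then $\mathcal L$ becomes an integral, against $\hat\phi(\zeta)\hat\phi(\zeta')\,d\zeta\,d\zeta'$, of a constant times
$$h\,\av{e^{-i(\zeta+\zeta')\cdot\mu_X(f)}\Psi,A_1\Psi}.$$
Here $A_1$ acts on the first particle, and its kernel does not depend on the others:
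$$A(x,x')=\frac{\big(1-e^{i\zeta\cdot(f(x')-f(x))/N}\big)\big(1-e^{i\zeta'\cdot(f(x')-f(x))/N}\big)}{|x-x'|^4}.$$
Let $a=|\zeta||\zeta'|N^{-2}$. The part of $A$ with $|x-x'|\le h$ has operator norm at most $Cah$, by Schur's test. The remaining part $A'$ has Hilbert--Schmidt norm at most $Cah^{-1/2}$. By the Pauli principle,
$$\|A_1'\Psi\|\le N^{-1/2}\|A'\|_{\rm HS}\|\Psi\|\le Cah\|\Psi\|.$$
The lemma follows since $h^2N^{-2}=N^{-8/3}$.
\end{proof}

\begin{lemma}[Trial states]\label{Ltrial}
For every sequence $\omega_N\to\infty$ there are states $\Phi_N$ with
$$\av\cK\le\omega_NN^{-8/3},\qquad\av T\to\tau_c,\qquad\av W\to1,$$
and such that $d(\mu_X,Q)\to0$ uniformly on the support of $\Phi_N$. In particular, Lemma \ref{Lrig}(ii) applies to $\Gamma_{\Phi_N}$.
\end{lemma}

\begin{proof}
We use the convergence of types theorem:
\begin{equation}\label{types}
\text{if }\mu_j\rightharpoonup Q\text{ and }g_j\mu_j\rightharpoonup Q,\text{ then }g_j\to{\rm id}.
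\end{equation}
Fix a small $\theta>0$, on which the constants may now depend. Choose $f\in C_c^\infty(\R^3;\R^l)$ and $r>0$ so that $|\mu(f)-Q(f)|\le3r$ implies $d(\mu,Q)\le\theta$ for probability measures $\mu$. Let $0\le\phi\le1$ be smooth, equal to $1$ on $B(Q(f),r)$ and supported in $B(Q(f),2r)$. Put
$$\chi_g(X)=\phi(\mu_{gX}(f)),\qquad\mathcal A_g=\{X:|\mu_{gX}(f)-Q(f)|\le3r\}.$$
The measure $dg=\lambda^2d\lambda\,dy$ is right invariant. By \eqref{types}, the set $\{g:X\in\mathcal A_g\}$ lies in a right translate of a fixed compact set. Also $W\ge c\lambda$ on $\mathcal A_g$. Hence
\begin{equation}\label{Haar}
\int\one_{\mathcal A_g}(X)\,dg\le C,\qquad\int\lambda\one_{\mathcal A_g}(X)\,dg\le CW(X).
\end{equation}
If $\chi_g(X)\ne\chi_g(X')$, then $X$ and $X'$ both belong to $\mathcal A_g$. So Lemma \ref{Lloc} and scaling give
$$|\mathcal L(\chi_g,\Psi)|\le C\lambda N^{-8/3}\|\one_{\mathcal A_g}\Psi\|^2.$$

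By the definition of $\tau_N^*$ and scaling, there is a state $\Psi$ with $\av T=1$ and $\av\cK\le N^{-6}$. Let $S=\int\chi_g^2\,dg\le C$. We have $|\chi_g(X)-\chi_g(X')|\le C\min\{1,\lambda|x_1-x_1'|\}\one_{\mathcal A_g}(X)$. By \eqref{Haar} and Cauchy--Schwarz,
$$\int\Big(\int|\chi_g^2(X)-\chi_g^2(X')|\,dg\Big)^2\frac{dx_1'}{|x_1-x_1'|^4}\le CW(X).$$
This shows that $\av T_{S\Psi}\le C$, and it allows us to integrate \eqref{IMS} over $g$. Since $0\le\cK\le T$,
\begin{equation}\label{num}
\int\av\cK_{\chi_g\Psi}\,dg\le\av\cK_\Psi^{1/2}\av T_{S\Psi}^{1/2}+CN^{-8/3}\av W_\Psi\le CN^{-8/3}.
\end{equation}

Now apply Lemma \ref{Lnear} to $\Psi$. Given $Y\in G_N$, with conditional probability $1-o(1)$ we have $\chi_{ug_Y}(X)=1$ for all $u$ in a fixed neighborhood of the identity. Therefore
$$\int\lambda\|\chi_g\Psi\|^2dg\ge c\,\E[\lambda_Y\one_{G_N}]\ge c.$$
Comparing with \eqref{num}, we find $g$ with $\chi_g\Psi\neq0$ and $\av\cK_{\chi_g\Psi}\le CN^{-8/3}\lambda\|\chi_g\Psi\|^2$. Normalize $\chi_g\Psi$ and pass to the variables $gX$. The resulting state has $\av\cK\le C_\theta N^{-8/3}$, and $d(\mu_X,Q)\le\theta$ on its support.

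We may assume $\omega_N\le N$. Letting $\theta\to0$ slowly defines $\Phi_N$. By lower semicontinuity, $W\ge1-o(1)$ on its support, so Lemma \ref{Lnear} applies to $\Phi_N$. By \eqref{types}, $\lambda_Y\to1$ uniformly on the corresponding sets $G_N$. Hence $\av T\le\tau_c+o(1)$. Since $\av T\ge\tau_N^*\av W$, both limits follow.
\end{proof}

To compare different particle numbers, we keep $h=N^{-1/3}$ and define on $\fH_l$
$$\mathsf K_l=\sum_{j\le l}|p_j|-\frac{\tau_N^*}N\sum_{i<j\le l}w(x_i-x_j).$$
Then $\mathsf K_N=N\cK$, and the definition of $\kappa_l$ gives
\begin{equation}\label{Kl}
\mathsf K_l\ge\Big(1-\frac{\kappa_N}{\kappa_l}\Big)\sum_{j\le l}|p_j|,\qquad\mathsf K_l\ge\Big(\frac{\kappa_l}{\kappa_N}-1\Big)\frac{\tau_N^*}N\sum_{i<j\le l}w(x_i-x_j).
\end{equation}

\begin{proof}[Proof of Theorem \ref{T1}(ii)]
Take $\Phi=\Phi_N$ from Lemma \ref{Ltrial} with $\omega_N=N$, so that $\av{\mathsf K_N}_\Phi\to0$. Fix a small $\theta>0$. We add or remove a particle at the surface of the star, where $w*Q=2/3$.

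\emph{Adding a particle.} Fix a large $L$ and let
$$I(v)=N\int\rho_\Phi(x)\Big(1+\frac{|x-v|}{Lh}\Big)^{-4}dx.$$
Since $Nh^3=1$ and $\rho_\Phi\to Q$ in $L^1$, the integral of $I$ over the shell $\frac32\le|v|\le\frac32+\theta$ tends to $0$. Choose $v=v_N$ in this shell with $I(v)\to0$. Let $0\le b\le1$ be Lipschitz, equal to $1$ on $B(0,1)$ and supported in $B(0,2)$. Put
$$\alpha(X)=\frac\pi2\max_jb\Big(\frac{x_j-v}{Lh}\Big),\qquad\Phi'=\Phi\cos\alpha.$$
Then $\|\Phi\sin\alpha\|^2\le CI(v)$. Using $2|\Phi(X)||\Phi(X')|\le|\Phi(X)|^2+|\Phi(X')|^2$, we also get
$$N|\mathcal L(\cos\alpha,\Phi)|+N|\mathcal L(\sin\alpha,\Phi)|\le CI(v).$$
By \eqref{IMS} and the positivity of $\cK$ and $T$, it follows that $\|\Phi'\|\to1$, $\av{\mathsf K_N}_{\Phi'}\to0$ and $\av T_{\Phi'}\le\tau_c+o(1)$.

No particle of $\Phi'$ lies in $B(v,Lh)$. Take a normalized orbital $u$ supported in that ball with $\av{u,|p|u}\le C/L$. Because the supports are disjoint, $\Phi'\wedge u$ has no exchange terms between $u$ and $\Phi'$. Since $\mu_X\rightharpoonup Q$ uniformly on the support of $\Phi'$ and $(w*Q)(v)=1/|v|$, we get
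$$\av{\mathsf K_{N+1}}_{\Phi'\wedge u}\le\frac CL-\frac{\tau_c}{3/2+\theta}+o(1).$$
The kinetic energy of $\Phi'\wedge u$ is at most $N(\tau_c+o(1))$. Use the first inequality in \eqref{Kl}, and let $N\to\infty$, then $L\to\infty$ and $\theta\to0$. This gives $\liminf N(\kappa_N/\kappa_{N+1}-1)\ge2/3$.

\emph{Removing a particle.} Choose $\xi\in C_c^\infty$ with $0\le\xi\le\frac12$, $\int\xi^2Q>0$, and $w*Q\le\frac23+\theta$ on its support. Apply \eqref{IMS} and Lemma \ref{Lloc} to $\chi=(1-\mu_X(\xi^2))^{1/2}$. Since $\av\cK_{\chi\Phi}\ge0$, we obtain
$$\re\av{\xi(x_N)^2\Phi,\mathsf K_N\Phi}=N\re\av{\mu_X(\xi^2)\Phi,\cK\Phi}\le\av{\mathsf K_N}_\Phi+CN^{-5/3}\to0.$$
On the other hand, $\mathsf K_N=\mathsf K_{N-1}+|p_N|-\frac{\tau_N^*}N\sum_{i<N}w(x_i-x_N)$ and $\re(\xi^2|p|)\ge-Ch$. On the support of $\Phi$ we have $\sum_{i<j<N}w(x_i-x_j)\ge(1-o(1))N^2$. So the second inequality in \eqref{Kl} gives
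$$N\Big(\frac{\kappa_{N-1}}{\kappa_N}-1\Big)\Big(\int\xi^2Q-o(1)\Big)\le\av{\xi(x_N)^2w(x_1-x_N)}_\Phi+o(1).$$
The right side tends to $\int\xi^2Q\,(w*Q)$. Indeed, Fatou's lemma gives the lower bound both for $\xi^2$ and for $1-\xi^2$, and the sum of the two expressions converges because $\av W\to1$. Hence $\limsup N(\kappa_{N-1}/\kappa_N-1)\le\frac23+\theta$.
\end{proof}

\section{Blow-up behavior}\label{S3}

When $V=0$, the mass contributes approximately $m^2/(2|p|)$ to the energy. We must therefore show that our trial states have few slow particles. The proof uses geometric localization in the sense of \cite{Le}.

\begin{lemma}[Low momenta]\label{Ltail}
Let $\Phi=\Phi_N$ be as in Lemma \ref{Ltrial}, and put $\beta_N=\av\cK_\Phi+N^{-5/3}$. Then
$$\Tr\one(|p|\le r)\Gamma_\Phi\le C(r^2+\beta_N)\quad\text{for all }r>0.$$
\end{lemma}

\begin{proof}
Fix $0<\alpha<1/4$, to be chosen below. On the support of $\Phi$, at most $\alpha N$ particles lie outside $B(0,2)$. Let $\chi^2+\xi^2=1$ be a smooth partition with $\xi=0$ on $B(0,1)$ and $\xi=1$ outside $B(0,2)$. For $R\ge2$ let $\chi_R=\chi(\cdot/R)$, $\xi_R=\xi(\cdot/R)$, and
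$$u(R)=\Tr\xi_R(1+|p|)\xi_R\Gamma_\Phi,\qquad\Phi_S=\prod_{j\in S}\xi_R(x_j)\prod_{j\notin S}\chi_R(x_j)\,\Phi,\quad S\subset\{1,\dots,N\}.$$
Each $\Phi_S$ is antisymmetric in $S$ and in $S^c$ separately, and it vanishes if $|S|>\alpha N$. Moreover,
$$\sum_S\av\cK_{\Phi_S}=\av\cK_\Phi+\Tr\Lambda_R\Gamma_\Phi,\qquad\Lambda_R=\chi_R|p|\chi_R+\xi_R|p|\xi_R-|p|.$$
The operator $\Lambda_R$ has kernel $\frac h{2\pi^2}|x-x'|^{-4}\big[(\chi_R(x)-\chi_R(x'))^2+(\xi_R(x)-\xi_R(x'))^2\big]$. Hence $\|\Lambda_R\|\le Ch$ and $u(R)\le C$.

Let $R\ge8$ and consider $\Phi_S$. Theorem \ref{T1}(ii) gives $\kappa_{N-|S|}/\kappa_N-1\ge|S|/(2N)$. At least $3N/4$ particles of $S^c$ lie in $B(0,2)$. So by \eqref{Kl} the particles in $S^c$, with their mutual interaction, contribute at least $c|S|$ to $\mathsf K_N$, where $c$ does not depend on $\alpha$. The attraction between the particles in $S$ and those in $B(0,R/2)$ is at most $C|S|/R$. In every remaining pair, both particles lie where $\xi_{R/4}=1$. For $R\ge R_0$, with $R_0$ large, we thus obtain
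$$c\,u(R)\le\av\cK_\Phi+\Tr\Lambda_R\Gamma_\Phi+\frac{\tau_N^*}{N^2}\sum_{i<j}\av{\xi_{R/4}(x_i)^2\xi_{R/4}(x_j)^2w(x_i-x_j)}_\Phi.$$
The last term is at most $C\alpha^{2/3}u(R/4)$. To see this, use the same decomposition at radius $R/4$, together with $\kappa_N/\kappa_l\le C\alpha^{2/3}$ for $2\le l\le\alpha N$.

Let $P=\one(|x|>R/2)\le\xi_{R/4}^2$. The formula for the kernel shows that $P^\perp\Lambda_RP^\perp=0$ and $\|P\Lambda_RP^\perp\|_{\rm HS}\le Ch$. Also $\|\Gamma_\Phi P\|_{\rm HS}^2\le u(R/4)/N$. Therefore
$$\Tr\Lambda_R\Gamma_\Phi\le Ch\,u(R/4)+Ch\big(u(R/4)/N\big)^{1/2}\le2\alpha\,u(R/4)+C_\alpha N^{-5/3}.$$
For small enough $\alpha$ we conclude that $u(R)\le4^{-7}u(R/4)+C\beta_N$. By iteration, $u(R)\le C(R^{-6}+\beta_N)$.

Finally, split at $|x|=2R$ and use $\Gamma_\Phi\le1/N$ inside. This gives
$$\Tr\one(|p|\le r)\Gamma_\Phi\le CR^3r^3+2u(R).$$
For small $r$ take $R=r^{-1/3}$. For the other values of $r$ the claim is trivial.
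\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(ii)]
In the variables $x/\eps$, the operator $(\eps/\delta)H_N$ becomes
\begin{equation}\label{resc}
\tilde H=\delta^{-1}\cK+W+\frac1N\sum_jU_j,\qquad U=\delta^{-1}\Big(\sqrt{p^2+\eps^2m^2}-|p|+\eps V(\eps x)\Big).
\end{equation}
We work in these variables. If $V=0$, then
$$\frac{m^2}{2|p|+\eps m}\le U\le\min\Big\{\frac m\eps,\frac{m^2}{2|p|}\Big\},\qquad\frac q{(2\pi)^3}\iint_\Omega\frac{m^2}{2|k|}=\lambda_*^2.$$
If $V$ is given by \eqref{V}, then $U$ differs from $-\sum_iz_i\eps^{s-s_i}|x-a_i/\eps|^{-s_i}$ by an operator between $0$ and $m\eps^s$. For $\Gamma\in\mathcal S_N$ and $t=t(\Gamma)$, H\"older's inequality on $|x-a|<1/t$ and Daubechies' inequality give
\begin{equation}\label{Hol}
\int\rho_\Gamma|x-a|^{-s_i}\le Ct^{s_i}.
\end{equation}
With Jensen's inequality in the first case, we obtain
\begin{equation}\label{U}
\Tr U\Gamma\ge\frac{m^2}{2t+\eps m}\quad(V=0),\qquad\Tr U\Gamma\ge-C\sum_it^{s_i}\quad(V\ne0).
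\end{equation}
In the two cases, $e_*$ is the minimum over $\lambda>0$ of $\lambda+\lambda_*^2/\lambda$ and of $\lambda-z\lambda^s\int Q|x|^{-s}$, respectively. It is attained only at $\lambda_*$.

\emph{Upper bound.} Since $N^{8/3}\delta\to\infty$, Lemma \ref{Ltrial} provides $\Phi_N$ with $\av\cK=o(\delta)$. Rescale $\Phi_N$ so that its density tends to $\lambda_*^3Q(\lambda_*x)$. If $V\ne0$, also translate it to a point of $\mathcal Z/\eps$. Then $\delta^{-1}\av\cK+\av W\to\lambda_*$.

If $V\ne0$, Lemma \ref{Lrig}(ii) gives $\av{\tilde H}\le e_*+o(1)$ directly. If $V=0$, Lemma \ref{Ltail} and the layer-cake formula give
$$\Tr U\one(|p|\le r)\Gamma\le C(r+\beta_N/\eps).$$
Here $\beta_N/\eps\to0$, because $\av\cK=o(\eps^2)$ and $\eps\gg N^{-4/3}$. We treat $|p|>r$ by Lemma \ref{Lrig}(ii) and let $r\to0$. Again $\av{\tilde H}\le e_*+o(1)$.

\emph{Lower bound.} Let $\Psi_N$ be any states with $\av{\tilde H}\le e_*+o(1)$. From $\delta^{-1}\cK+W\ge\frac12\delta^{-1}\cK+cT$ and \eqref{U} we get $c\le\av T\le C$ and $\av\cK\le C\delta$. So Lemma \ref{Lnear} applies, and $\av W=\av T/\tau_c+o(1)$. Therefore
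$$\av{\tilde H}\ge\E\,e(Y)-o(1),\qquad e(Y):=t_Y/\tau_c+\Tr U\Gamma_Y\ge-C.$$
Choose $\theta_N\to0$ so slowly that $B_N=\{Y\notin G_N,\ t_Y>\theta_N\}$ has probability $o(1)$.

We claim that every sequence $Y=Y_N\notin B_N$ satisfies $\liminf e(Y)\ge e_*$, and that $e(Y)\to e_*$ implies
\begin{equation}\label{claim}
Y\in G_N\text{ eventually},\qquad\lambda_Y\to\lambda_*,\qquad{\rm dist}(y_Y,\mathcal Z/\eps)\to0.
\end{equation}
It suffices to argue along subsequences. If $t_Y\to0$ or $t_Y\to\infty$, then $\liminf e(Y)>e_*$ by \eqref{U}; recall that $e_*<0$ when $V\neq0$. Otherwise we may assume that $Y\in G_N$ and $\lambda_Y\to\lambda\in(0,\infty)$.

If $V=0$, the convergence of the momentum density and Fatou's lemma give $\liminf e(Y)\ge\lambda+\lambda_*^2/\lambda$. If $V\ne0$, the convergence of the density in $L^1\cap L^{4/3}$ gives
$$e(Y)=\lambda-\lambda^s\sum_{i:\,s_i=s}z_i\,\big(Q*|\cdot|^{-s}\big)\big(\lambda(y_Y-a_i/\eps)\big)+o(1).$$
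The function $Q*|\cdot|^{-s}$ is continuous, vanishes at infinity, and has its only maximum at $0$. The points $a_i/\eps$ move apart, so at most one term of the sum survives. The claim follows in both cases.

The claim implies $\E(e(Y)-e_*)_-\to0$, and thus $\liminf\av{\tilde H}\ge e_*$. Together with the upper bound, this proves \eqref{energy}.

\emph{Convergence of the states.} The states in the theorem satisfy $\av{\tilde H}\to e_*$, so $\E|e(Y)-e_*|\to0$. Hence \eqref{claim} holds uniformly on sets of probability $1-o(1)$. Lemma \ref{Lnear} now gives \eqref{emp}.

Let $\tilde y_Y$ be a point of $\mathcal Z/\eps$ closest to $y_Y$. By Lemma \ref{Lnear}, the norm of $\rho_Y-\lambda_*^3Q(\lambda_*(\cdot-\tilde y_Y))$ in $L^1\cap L^{4/3}$ tends to $0$ in probability. It is at most $C(1+t_Y^{3/4})$, hence uniformly integrable, so it tends to $0$ in mean. Since $\rho_{\Psi_N}=\E\rho_Y$, we obtain \eqref{dens} with $\pi_N$ the law of $\eps\tilde y_Y$.
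\end{proof}

For smaller $\delta$ we have no upper bound of the right size on the kinetic energy. We compensate by weighting each configuration with its radius.

\begin{proof}[Proof of Theorem \ref{T2}(i)]
By part (ii) and monotonicity in $\tau$, we have $E_N\to0$ if $V=0$ and $E_N\to-\infty$ otherwise. Let $A=1+|E_N|$. In the variables $Ax$, the operator $(H_N-E_N)/A$ becomes
$$\hat H=\cK+\delta W+\frac1N\sum_j\Big(\sqrt{p_j^2+m^2/A^2}-|p_j|+\frac{V(x_j/A)}A\Big)-\frac{E_N}A\ge0,$$
and $\av{\hat H}_\Psi\to0$ for $\Psi=\Psi_N$.

Let $\ell(X)$ be the smallest radius of a closed ball containing more than $N/2$ of the particles. This function is symmetric and $1$-Lipschitz in each variable, and $W\ge c/\ell$. Put $b=\min\{1,\ell(X)\}$, $b'=\min\{1,\ell(X')\}$ and $r=|x_1-x_1'|\ge|b-b'|$.

\emph{The localization error.} We claim that, for almost every $X$,
\begin{equation}\label{Schur}
\int\frac b{b'}\,\frac{(\sqrt b-\sqrt{b'})^2}{r^4}\,dx_1'\le C.
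\end{equation}
Where $b'\ge b/2$, the integrand is at most $2\min\{b,r^2/b\}r^{-4}$, whose integral is a constant. Where $b'<b/2$, we have $r\ge b/2$, and the integrand is at most $16/(b^2b')$.

If $b'\le\varrho<b$, then $x_1'$ lies in a ball of radius $\varrho$ that contains more than $N/2-1$ of the points $x_2,\dots,x_N$. No three such balls are pairwise disjoint. Hence $\{x_1':b'\le\varrho\}$ is covered by two balls of radius $3\varrho$. This gives $\int_{b'<b/2}dx_1'/b'\le Cb^2$ and proves \eqref{Schur}.

We localize with $\sqrt b$ and $\sqrt{2-b}$. These preserve finite kinetic energy, since $\int(\sqrt b-\sqrt{b'})^2r^{-4}dx_1'\le Cb^{-1/2}\le C(1+W)$. The increments of $\sqrt{2-b}$ are at most twice those of $\sqrt b$. Formula \eqref{IMS} also holds for the massive kinetic energy, with a smaller positive kernel in place of $r^{-4}$ \cite[Theorem 7.12]{LiLo}. Combine \eqref{Schur} with
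$$2|\Psi(X)||\Psi(X')|\le\frac b{b'}|\Psi(X)|^2+\frac{b'}b|\Psi(X')|^2.$$
This shows that the localization errors are $O(h)$. Since $\hat H\ge0$, the vector $\Psi'=\sqrt b\,\Psi$ satisfies
$$\av{\hat H}_{\Psi'}\le2\av{\hat H}_\Psi+Ch\to0.$$

\emph{Conclusion.} Write $t'=\av T_{\Psi'}$. If $V=0$, we bound the mass term from below by Jensen's inequality. If $V\neq0$, we use \eqref{Hol}, $A\to\infty$ and $-E_N/A\to1$. In both cases,
\begin{equation}\label{last}
\av\cK_{\Psi'}+\frac{c\|\Psi'\|^4}{1+t'}\le o(1)(1+t').
\end{equation}
Fix a small $\theta>0$ and let $\mathcal G=\{X:\inf_gd(\mu_{gX},Q)<\theta\}$. We claim that
\begin{equation}\label{good}
t'\le C,\qquad\av{W\one_{\mathcal G^c}}_{\Psi'}\to0.
\end{equation}
This is clear along subsequences with $t'\to0$, so assume $t'\ge c$. By \eqref{last}, Lemma \ref{Lnear} applies to $\Psi'/\|\Psi'\|$. For $Y\in G_N$ it gives
$$\E[1/\ell\mid Y]\ge c\lambda_Y,\qquad\E[W\one_{\mathcal G}\mid Y]\ge(1-o(1))\lambda_Y.$$
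Moreover, $\|\Psi'\|^2\,\E[\lambda_Y\one_{G_N}]=(1+o(1))t'/\tau_c=(1+o(1))\av W_{\Psi'}$. The first inequality therefore yields $t'\le C\av{b/\ell}_\Psi\le C$, and the second completes the proof of \eqref{good}.

Now \eqref{last} shows that $\av b_\Psi=\|\Psi'\|^2\to0$, that is, $\ell\to0$ in probability. On $\{\ell\le1\}$ we have $bW\ge c$, so \eqref{good} shows that $X\in\mathcal G$ with probability $1-o(1)$. Finally, $d(\mu_{gX},Q)<\theta$ implies $\lambda\ell(X)=\ell(gX)\ge c$, so $\lambda\to\infty$ in probability. Returning to the original variables multiplies $\lambda$ by $A\ge1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C3}]
In case (i), Theorem \ref{T1}(i) gives $\delta=(1+o(1))(\tau_c-\tau_N)\gg N^{-8/3}$. In case (ii), Theorem \ref{T1} gives $\kappa_j-\kappa_{j+1}=(\frac23\tau_c+o(1))j^{-5/3}$. Summing over $j$ yields the formula for $\delta=N^{2/3}(\kappa_N-\kappa)$. In particular $\delta\ge c/N$, and Theorem \ref{T2}(ii) applies.
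\end{proof}

\begin{remark}\label{RHFB}
Let $V=0$, and now set $\delta=\tau_c-\tau_N$, with $\delta\to0$ and $N^{1/3}\delta\to\infty$. Then \eqref{energy} holds for the HFB energy per particle of \cite{Ng2}, and \eqref{dens} holds for HFB minimizers with $\pi_N$ a point mass.

Indeed, by the Hardy--Kato inequality the exchange and pairing terms are $O(h^2t)$ per particle. In the scaling \eqref{resc}, the HFB energy is therefore
$$\delta^{-1}\big(t-\tau_cD(\rho_\Gamma)+O(h^2t)\big)+D(\rho_\Gamma)+\Tr U\Gamma,\qquad\Gamma\in\mathcal S_N.$$
A dilate of $\Gamma_Q$ gives at most $e_*+o(1)$. This follows from \eqref{GQ} and from $\frac{m^2}2\Tr|p|^{-1}\Gamma_Q\le\lambda_*^2$, which is Newton's theorem in momentum space. For a minimizer, \eqref{one} and \eqref{U} then give $c\le t\le C$ and $t-\tau_cD(\rho_\Gamma)\to0$. By Lemma \ref{Lrig}(i)--(ii), its energy is at least $\lambda+\lambda_*^2/\lambda-o(1)$ with $\lambda=D(\rho_\Gamma)$. Hence $\lambda\to\lambda_*$, and the same lemma gives the convergence of the density.
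\end{remark}

\end{document}
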